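\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tb}{\widetilde{b}}
\DeclareMathOperator{\var}{var}

\title[Individual Betti numbers of fewnomial hypersurfaces]{Individual Betti
numbers of fewnomial hypersurfaces via a global Morse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypersurface in $\R^n_>$ with $n{+}l{+}1$ monomials, smooth or not, has a
global normal form governed by a function of at most $l{-}1$ variables, and
every compact smooth domain in $\R^{l-1}$ occurs as a sublevel set of such a
function. We locate the nonzero Betti numbers of the hypersurface and bound
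their sum. For $l=2$ we find the exact maximum of each Betti number and of
their sum.
\end{abstract}
\maketitle

Let $X\subset\R^N_>$ be the zero set of a polynomial with $n{+}l{+}1$ monomials
whose exponent vectors span an affine space of dimension $n\geq1$.
Khovanskii~\cite{Kh} discovered that the sum $b_*(X)$ of its Betti numbers is
bounded in terms of $n$ and $l$ alone. For smooth $X$, Bihan and
Sottile~\cite{BS09} proved that
\begin{equation}\label{eq:BS}
  b_*(X)\ <\ \frac{e^2+3}{4}\,2^{\binom l2}\sum_{i=0}^n\tbinom ni\, i^l\,.
\end{equation}
Their proof rests on the estimate
$\Xi(n,l)\leq\frac{e^2+3}{4}2^{\binom l2}n^l$ of~\cite{BS07}. Here $\Xi(n,l)$ is
the largest number of nondegenerate positive solutions of $n$ equations in $n$
variables having $n{+}l{+}1$ monomials in all, with real exponents. Wang and
Wang~\cite[Corollary~1.3]{WW} recently showed that
$\Xi(n,l)\leq\frac32\,2^{\binom l2}n^l$ for $n\geq2$.

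Later work has concentrated on the number $b_0(X)$ of connected components.
Following an approach of Forsg{\aa}rd, Nisse, and Rojas~\cite{FNR}, Bihan,
Humbert, and Tavenas~\cite{BHT} proved that
$b_0(X)\leq 8\cdot2^{\binom{l-1}2}(n+1)^{l-1}$ for smooth $X$. For $l=2$, Deng,
Rojas, and Russell~\cite{DRR} obtained the optimal bound $b_0(X)\leq3$. Feliu and
Telek~\cite{FT} used the signs of the coefficients to bound the number of
components of the complement of $X$.

We treat all the Betti numbers, and we do not assume that $X$ is smooth.
Exponents may be real, Betti numbers are taken over any field, and $\tb_i$
denotes a reduced Betti number. Let $p$ and $q$ be the numbers of positive and
negative coefficients, so that $p+q=n+l+1$. In the next two theorems $X$ is
nonempty.

\begin{theorem}\label{Th:general}
Suppose that $l\geq2$.
\begin{enumerate}
\item The group $\tH_i(X;\Z)$ vanishes unless $p-l-1\leq i\leq p-2$ or
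 $q-l-1\leq i\leq q-2$. At most $2l-2$ of these groups are nonzero, and they have
 no torsion if $l\leq4$.
\item We have
\[
  b_*(X)\ \leq\ 1+2\,\Xi(n{+}1,l{-}1)\ \leq\ 1+3\cdot2^{\binom{l-1}2}(n+1)^{l-1}\,.
\]
\item For all large $n$, there is a smooth $X$ with $2l-2$ nonzero reduced Betti
 numbers and, if $l\geq5$, a smooth $X$ with torsion in its homology. If $r$ is a
 positive integer and $\min\{i,\,n-l+1-i\}\geq 2r(l-1)+2$, there is a smooth $X$
 with $b_i(X)\geq r^{l-1}-1$.
\end{enumerate}
\end{theorem}

Thus, for fixed $l$ and $\delta>0$, the maximum of each $b_i$ with
$\delta n\leq i\leq(1-\delta)n$ has order $n^{l-1}$, although only $2l-2$ reduced
Betti numbers can be nonzero at once. When $l=2$, the bound~\eqref{eq:BS} has
order $n^22^n$, and we obtain the exact answer.

\begin{theorem}\label{Th:exact}
Suppose that $l=2$. Then $b_*(X)\leq\min\{n+2,\,2p,\,2q\}$, and for
$0\leq i\leq n-1$,
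\[
  \tb_i(X)\ \leq\
  \begin{cases}\min\{i+2,\ n-i\}&\text{if }2i\neq n-1,\\
               n+1&\text{if }2i=n-1.\end{cases}
\]
The first bound is attained for all $p,q\geq2$, and the second for all $n$ and
$i$, by smooth hypersurfaces with integer exponents.
\end{theorem}

The case $i=0$ is the theorem of~\cite{DRR}. The case $i=n-1$ shows that a smooth
hypersurface in $\R^n_>$ with $l=2$ and $n\geq2$ has at most one compact
component.

Behind these results is a description of $X$ up to ambient diffeomorphism. Call a
polynomial {\it interlaced} if the convex hulls of the exponents of its positive
terms and of its negative terms have a common relative interior point. The other
polynomials reduce to these (Proposition~\ref{P:reduce}).

\begin{theorem}\label{Th:normal}
Suppose that $N=n$.
\begin{enumerate}
\item If $X$ is defined by an interlaced polynomial, then an analytic
 diffeomorphism $\R^n_>\to\R^d\times\R^a\times\R^b$ with $d\leq l-1$ carries $X$ to
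\[
   \{(t,\xi,\eta) : g(t)+|\xi|^2-|\eta|^2=0\}\,,
\]
 where $g$ is an analytic function on $\R^d$. We call $g$ the core of $X$.
\item Conversely, let $K\subset\R^d$ be a compact smooth $d$-dimensional
 submanifold with boundary, with $d\geq1$. For all large $a$ and $b$, there is a
 smooth $X$ as in $(1)$, with $l=d+1$ and integer exponents, such that the pair
 $(\R^d,\{g\leq0\})$ is homeomorphic to $(\R^d,K)$.
\end{enumerate}
\end{theorem}

The argument starts from convexity. In logarithmic coordinates, $X$ is the set
where two convex functions agree, one made from the positive terms and the other
from the negative terms. These functions share at most $l-1$ variables, and a
global Morse lemma makes each of them a sum of squares in its other variables.
When $d=l-1$, the Legendre transforms of what remains are explicit. This lets us
prescribe the core, and for $d=1$ it gives a rule of signs for its zeroes.

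These results parallel what is known for varieties defined by few quadrics,
through work of Barvinok~\cite{Ba} and of Agrachev and Lerario~\cite{AL}. They
fall short of a complete answer for $l\geq3$. We do not find the exact maxima
there, and we do not remove the factor $2^{\binom{l-1}2}$, which comes from the
bound on $\Xi$. Theorem~\ref{Th:exact} suggests asking whether
$b_i(X)=O((i+1)n^{l-2})$ for fixed $l$, and we have not been able to decide this.

Sections 1 and 2 establish the two parts of Theorem~\ref{Th:normal}.
Theorems~\ref{Th:general} and~\ref{Th:exact} are proved in Sections 3 and 4.

\section{A global Morse lemma for exponential sums}

Taking logarithms of the coordinates, we regard $X$ as the zero set in $\R^N$ of
\[
  \varphi(z)\ =\ \sum_{i\in P}c_ie^{\alpha_i\cdot z}-\sum_{j\in Q}c_je^{\alpha_j\cdot z}
  \ =\ e^{u(z)}-e^{v(z)}\,.
\]
Here every $c_k$ is positive, $|P|=p$, $|Q|=q$, and $u$ and $v$ are the logarithms
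of the two sums. Let $A$ and $B$ be the convex hulls of $\{\alpha_i\}_{i\in P}$ and
$\{\alpha_j\}_{j\in Q}$. After a translation of the exponents and a linear change
of coordinates, $\varphi$ involves only $n$ variables. The others do not affect
homology.

The gradient and Hessian of $u$ are the mean and covariance of the $\alpha_i$ for
the probability vector $(c_ie^{\alpha_i\cdot z-u(z)})_{i\in P}$, and similarly for
$v$.

Write $\varphi\sim\psi$ if $\varphi=\rho\cdot(\psi\circ\Phi)$, where $\rho$ is a
positive analytic function and $\Phi$ is an analytic diffeomorphism of $\R^N$. For
instance, $\varphi\sim u-v$.

Our tool is a global form, for convex functions, of the Morse lemma with
parameters. Its proof is the path method of Moser~\cite{Mo}.

\begin{lemma}\label{L:Morse}
Let $u(t,\xi)$ be analytic on $\R^d\times\R^a$, with positive definite Hessian in
$\xi$, and suppose that $u(t,\xi)\to\infty$ as $|\xi|\to\infty$ for each $t$. Then
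$\bar u(t):=\min_\xi u(t,\xi)$ is analytic, and an analytic diffeomorphism
preserving $t$ transforms $u$ into $\bar u(t)+|\xi|^2$.
\end{lemma}

\begin{proof}
The minimizer is unique, and it is analytic in $t$ by the implicit function
theorem. Translating $\xi$ and subtracting $\bar u$, we may assume that the minimum
is $0$ and is attained at $\xi=0$. For $\tau\in[0,1]$, set
$u_\tau:=(1-\tau)|\xi|^2+\tau u$. Taylor's formula gives
\[
  \nabla_\xi u_\tau\ =\ S_\tau\xi\qquad\text{and}\qquad u-|\xi|^2\ =\ \xi\cdot R\xi\,,
\]
where $S_\tau$ and $R$ are symmetric matrices depending analytically on all the
variables. The matrix $S_\tau$ is an average of Hessians of $u_\tau$ in $\xi$, so
it is positive definite. Along a solution of $d\xi/d\tau=-S_\tau^{-1}R\xi$ we have
\[
  \tfrac{d}{d\tau}\,u_\tau(t,\xi(\tau))\ =\ \xi\cdot R\xi-S_\tau\xi\cdot S_\tau^{-1}R\xi\ =\ 0\,.
\]
As $u_\tau\geq\min\{|\xi|^2,u\}$, every solution stays bounded and so is defined on
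all of $[0,1]$. The flow from $\tau=0$ to $\tau=1$ is the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:normal}(1)$]
Translate the exponents so that $0$ is in the relative interiors of $A$ and $B$.
Their linear spans together span $\R^n$, so in suitable coordinates these spans are
$\R^d\times\R^a\times\{0\}$ and $\R^d\times\{0\}\times\R^b$. We have
\begin{equation}\label{eq:dims}
  d+a+b=n\,,\qquad d+a\leq p-1\,,\qquad d+b\leq q-1\,.
\end{equation}
Hence $d\leq p+q-2-n=l-1$, with equality exactly when both
$\{\alpha_i\}_{i\in P}$ and $\{\alpha_j\}_{j\in Q}$ are affinely independent.

In the dual coordinates $z=(t,\xi,\eta)$, the function $u$ depends only on
$(t,\xi)$. As $0$ is interior to $A\subset\R^{d+a}$, it has positive definite
Hessian on $\R^{d+a}$ and tends to infinity there. The same holds for
$v(t,\eta)$. Applying Lemma~\ref{L:Morse} to both gives
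\begin{equation}\label{eq:normal}
  \varphi\ \sim\ F:=g(t)+|\xi|^2-|\eta|^2\,,\qquad\text{where}\quad g:=\bar u-\bar v\,.
  \qedhere
\end{equation}
\end{proof}

The other exponential sums are handled with a separating hyperplane, a device
also used in~\cite{FT}.

\begin{proposition}\label{P:reduce}
If $\varphi$ is not interlaced, then it is equivalent to $\pm1$, to a coordinate
function, or to $F\pm e^s$. Here $s$ is a further coordinate and $F$ is the normal
form~\eqref{eq:normal} of an interlaced subsum of $\varphi$. This subsum contains
every negative term of $\varphi$ if the sign is $+$, and every positive term if
the sign is $-$.
\end{proposition}

\begin{proof}
We use induction on the number of terms. If $P$ or $Q$ is empty, then
$\varphi\sim\pm1$. Otherwise some hyperplane weakly separates $A$ from $B$ and does
not contain both. We may thus assume that $z=(z',s)$ and that the exponents of
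$e^s$ are nonnegative on $P$, nonpositive on $Q$, and not all zero. Write
$\varphi=\varphi_0(z')+\varphi_+-\varphi_-$ according to the sign of this exponent.

If $\varphi_+$ and $\varphi_-$ are both nonzero, then $s\mapsto\varphi(z',s)$ is a
diffeomorphism of $\R$ for every $z'$, so $\varphi$ is a coordinate function.
Otherwise, suppose by symmetry that $\varphi_-=0$. We may take $\log\varphi_+$ as a
coordinate in place of $s$, and so $\varphi\sim\varphi_0+e^s$. Moreover,
$\varphi_0\sim\psi$ implies $\varphi\sim\psi+e^s$, since
$\rho\psi+e^s=\rho(\psi+e^{s-\log\rho})$.

By induction and~\eqref{eq:normal}, we may take $\psi$ to be $\pm1$, a coordinate,
$F$, or $F\pm e^{s'}$. Only the last case needs comment. Each of the pairs
\[
  \bigl(\log(e^s+e^{s'}),\ s-s'\bigr)\qquad\text{and}\qquad\bigl(e^s-e^{s'},\ s+s'\bigr)
\]
is a system of coordinates on $\R^2$. So $F+e^{s'}+e^s\sim F+e^s$, while
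$F-e^{s'}+e^s$ is a coordinate function.
\end{proof}

Passing to a subsum increases neither $n$ nor $l$, as $l$ is the dimension of the
space of affine relations among the exponents.

We now compute homology, with the convention that $\tH_{-1}(\emptyset)=\Z$.
Finitely many closed semianalytic sets can be triangulated
simultaneously~\cite{Lo}. Hence they are neighborhood retracts, and the
Mayer--Vietoris sequence applies to them.

\begin{proposition}\label{P:homology}
If $\varphi\sim F$, then
\begin{equation}\label{eq:homology}
  \tH_i(X)\ \simeq\ \tH_{i-b}(\{g\leq0\})\oplus\tH_{i-a}(\{g\geq0\})\,.
\end{equation}
If $\varphi\sim F+e^s$, then $\tH_i(X)\simeq\tH_{i-b}(\{g<0\})$, and if
$\varphi\sim F-e^s$, then $\tH_i(X)\simeq\tH_{i-a}(\{g>0\})$.
\end{proposition}

\begin{proof}
If $\varphi\sim F$, Mayer--Vietoris gives
$\tH_i(X)\simeq\tH_i(\{F\leq0\})\oplus\tH_i(\{F\geq0\})$. Shrinking $\xi$ to $0$
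retracts $\{F\leq0\}$ onto $W:=\{(t,\eta):g(t)\leq|\eta|^2\}$.

Suppose that $b=1$. Each half $W\cap\{\pm\eta\geq0\}$ retracts along the $\eta$
direction onto the graph of $\pm(1+\sqrt{|g|})$, and so is contractible. The two
halves meet in $\{g\leq0\}$, so $\tH_i(W)\simeq\tH_{i-1}(\{g\leq0\})$. For general
$b$, apply this to one coordinate of $\eta$ at a time. The set $\{F\geq0\}$ is
treated symmetrically.

If $\varphi\sim F\pm e^s$, then $X$ is a cylinder over $\{\pm F<0\}$. The same
argument applies with strict inequalities, the two halves now being manifolds
with a common boundary.
\end{proof}

\section{Which cores occur}\label{S:cores}

Suppose that $\varphi$ is interlaced and $d=l-1\geq1$, so that $A$ and $B$ are
simplices. The barycentric coordinates of the point $(y,0,0)$ with respect to $A$
have the form $\sigma_i(y)=w_i(1+s_i\cdot y)$ for $i\in P$, where
\begin{equation}\label{eq:balanced}
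  w_i>0\,,\qquad \sum w_i=1\,,\qquad \sum w_is_i=0\,,\qquad\text{the $s_i$ span $\R^d$}.
\end{equation}
Likewise $B$ gives a list $(w_j,s_j)_{j\in Q}$ satisfying~\eqref{eq:balanced}. The
points $s_k$, with their signs, form an affine Gale diagram of the exponents.

Conversely, any two such lists come from exponents. Indeed, choose an affine
isomorphism from $\{\sigma\in\R^P:\sum\sigma_i=1\}$ to $\R^d\times\R^a\times\{0\}$
taking $\sigma(y)$ to $(y,0,0)$, let the $\alpha_i$ be the images of the unit
vectors, and do the same for $Q$. Rational lists give rational exponents, which we
may rescale to be integers. An equality $\alpha_i=\alpha_j$ with $i\in P$ and
$j\in Q$ would give a point $y$ with $1+s_k\cdot y=0$ for all $k\neq i,j$. So the
exponents are distinct if $0$ occurs twice in one list, or if $d=1$ and the $s_k$
are distinct.

Set $\Lambda(x):=(1+x)\log(1+x)$. On the polytope
$\Delta_P:=\{y:\sigma_i(y)\geq0\text{ for }i\in P\}$, define
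\begin{equation}\label{eq:U}
  U(y)\ :=\ \sum_{i\in P}\sigma_i(y)\log\frac{\sigma_i(y)}{c_i}
  \ =\ \sum_{i\in P}w_i\Lambda(s_i\cdot y)+(\text{an affine function})\,.
\end{equation}
As the $\sigma_i$ span the affine functions, the last summand may be prescribed by
choosing the $c_i$. The Hessian $\sum w_is_is_i^T/(1+s_i\cdot y)$ of $U$ is
uniformly positive definite on the interior $\Delta_P^\circ$. Define $\Delta_Q$ and
$V$ in the same way from $Q$.

\begin{lemma}\label{L:Legendre}
We have $\bar u(t)=\max_{y\in\Delta_P}\,(t\cdot y-U(y))$, and
$\nabla\bar u\colon\R^d\to\Delta_P^\circ$ is a diffeomorphism with inverse
$\nabla U$. The same holds for $\bar v$ and $V$.
\end{lemma}

\begin{proof}
By concavity of the logarithm, every probability vector $\sigma$ satisfies
\[
  u(z)\ \geq\ z\cdot\sum\sigma_i\alpha_i-\sum\sigma_i\log(\sigma_i/c_i)\,,
\]
with equality when $\sigma_i=c_ie^{\alpha_i\cdot z-u(z)}$. Taking $\sigma=\sigma(y)$
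gives $\bar u(t)\geq t\cdot y-U(y)$. When $\xi$ minimizes $u(t,\xi)$, the vector
giving equality has mean $\nabla u=(\nabla\bar u(t),0,0)$, so it is $\sigma(y)$ for
$y=\nabla\bar u(t)\in\Delta_P^\circ$. This proves the formula. As $U$ is strictly
convex, an interior point $y$ is the maximizer if and only if $\nabla U(y)=t$.
\end{proof}

We will study the core $g=\bar u-\bar v$ through $G:=U-V$. The relation between a
difference of convex functions and the difference of their Legendre transforms is
Toland duality~\cite{To}.

\begin{proof}[Proof of Theorem~$\ref{Th:normal}(2)$]
Write $K=\{\chi\leq0\}$, where $\chi$ is smooth and has $0$ as a regular value. Let
$\Delta=\{y:1+s^{(k)}\cdot y\geq0,\ k=0,\dotsc,d\}$ be a rational simplex whose
interior contains a ball about the origin containing $K$.

For $\beta\in\R^d$ and $k\geq2$, as $\delta\to0$ we have
\begin{equation}\label{eq:difference}
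  \delta^{-k}\sum_{j=0}^k(-1)^{k-j}\tbinom kj\Lambda(j\delta\,\beta\cdot y)
  \ \longrightarrow\ (-1)^k(k-2)!\,(\beta\cdot y)^k
\end{equation}
in $C^1(\Delta)$. Powers of rational linear forms span the polynomials, which are
dense in $C^1(\Delta)$. Hence $\chi$ may be approximated in $C^1(\Delta)$ by a
function
\[
  \psi(y)\ =\ \sum_{s\in\Sigma}\omega_s\Lambda(s\cdot y)+(\text{an affine function})\,.
\]
Here $\Sigma$ is a finite set of rational points containing $0$, with
$1+s\cdot y>0$ on $\Delta$ for all $s\in\Sigma$, and the $\omega_s$ are rational.
Since the differences in~\eqref{eq:difference} have order at least two, we have
$\sum\omega_s=0$ and $\sum\omega_ss=0$.

Adjoin the points $s^{(k)}$ to $\Sigma$, setting $\omega=0$ there. As $0$ is
interior to their convex hull, there are rational weights $w_s$ on $\Sigma$
satisfying~\eqref{eq:balanced}. Use the weights $w_s$ for $Q$ and
$w_s-\epsilon\omega_s$ for $P$, where $\epsilon>0$ is small and rational. In each
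list, divide the weight at $s=0$ among two or more indices. In this way we obtain
distinct exponents and any values
\begin{equation}\label{eq:size}
   a,b\ \geq\ |\Sigma|-d\,.
\end{equation}
We have $\Delta_P=\Delta_Q=\Delta$, and by~\eqref{eq:U} we may choose the
coefficients so that $U=V-\epsilon\psi$, with $V$ independent of $\epsilon$.

Let $y_\epsilon\colon\R^d\to\Delta^\circ$ be the inverse of
$\nabla(V-\epsilon\psi)$. By Lemma~\ref{L:Legendre}, the derivative of $\bar u(t)$
with respect to $\epsilon$ is $\psi(y_\epsilon(t))$, and so
\[
  \epsilon^{-1}g(t)\ =\ \int_0^1\psi(y_{\tau\epsilon}(t))\,d\tau\,.
\]
Since $\nabla V(y_\epsilon)-\nabla V(y_0)=\epsilon\nabla\psi(y_\epsilon)$ and the
Hessian of $V$ is uniformly positive definite, $y_\epsilon\to y_0$ uniformly on
$\R^d$. By the implicit function theorem, the convergence is also $C^1$ on compact
sets. Thus $\widetilde\chi:=\epsilon^{-1}g\circ\nabla V$ can be made as close to
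$\chi$ as we wish, uniformly on $\Delta^\circ$ and in $C^1$ near $K$.

Then all convex combinations of $\chi$ and $\widetilde\chi$ have $0$ as a regular
value, and their zeroes lie in a fixed compact neighborhood of $\partial K$. Hence
$\{\widetilde\chi\leq0\}$ is ambient isotopic to $K$ in $\Delta^\circ$, and a radial
homeomorphism identifies $(\Delta^\circ,K)$ with $(\R^d,K)$. Finally, $X$ is smooth
because $0$ is a regular value of $g$.
\end{proof}

\section{Proof of Theorem~\ref{Th:general}}

\begin{proof}[Proof of $(1)$]
If $\varphi$ is a coordinate function, then $X$ is contractible. Otherwise
Proposition~\ref{P:homology} applies. Suppose first that $\varphi$ is interlaced.
The sets $\{g\leq0\}$ and $\{g\geq0\}$ are retracts of open subsets of $\R^d$. So
their reduced homology lies in degrees $-1,\dotsc,d-1$, and by Alexander duality
it has no torsion if $d\leq3$.

By~\eqref{eq:dims}, we have $b\geq n-p+1=q-l$ and $b+d\leq q-1$. Hence the first
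summand in~\eqref{eq:homology} vanishes unless $q-l-1\leq i\leq q-2$, and
symmetrically for the second. If both sets are nonempty, degree $-1$ does not
occur, and at most $2d\leq2l-2$ groups are nonzero. If one is empty, the other is
$\R^d$, and only one group is nonzero.

If $\varphi\sim F+e^s$, the same argument applies to $\{g<0\}$, since the subsum
has the same $q$ and no larger $l$. The case $\varphi\sim F-e^s$ is symmetric.
\end{proof}

\begin{proof}[Proof of $(2)$]
Assume that $N=n$ and set $h:=u-v$. If $A+B$ has empty interior, some nonzero
linear form $\omega$ is constant on $A$ and on $B$. Its two values differ, so $h$
is affine and nonconstant on every line with direction $\omega$, and
$X\simeq\R^{n-1}$.

Suppose then that $A+B$ has nonempty interior. By Mayer--Vietoris and symmetry, it
suffices to show that the reduced Betti numbers of $S:=\{h\leq0\}$ sum to at most
$\Xi(n{+}1,l{-}1)$. Every finite set of homology classes is supported on a compact
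set, so it is enough to bound the rank of $\tH_*(K)\to\tH_*(S)$ for each nonempty
compact $K\subset S$.

Fix a closed ball $D$ in the interior of $A+B$, and for $\lambda\in D$ set
$\rho_\lambda(z):=u(z)+v(z)-\lambda\cdot z$. There are constants $c,C>0$ with
$\rho_\lambda(z)\geq c|z|-C$ for all $\lambda\in D$ and all $z$. Choose $R_0>0$ with
$\rho_\lambda\leq R_0$ on $K$ for all $\lambda\in D$. For $\epsilon>0$ and
$R\in[R_0,R_0+1]$, the set
\[
  S'\ :=\ \{z: h(z)+\epsilon\rho_\lambda(z)\leq\epsilon R\}
\]
contains $K$. Let $W$ be an open neighborhood of $S$ that retracts onto $S$. A
point of $S'\setminus S$ satisfies $\rho_\lambda<R_0+1$, so it lies in a fixed
ball, and it satisfies $0<h\leq\epsilon(R_0+1+C)$. We may therefore fix $\epsilon$
so small that $S'\subset W$ for all $\lambda$ and $R$. Then $\tH_*(K)\to\tH_*(S)$
factors through $\tH_*(S')$.

The gradient of $h+\epsilon\rho_\lambda$ is $\Theta-\epsilon\lambda$, where
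$\Theta:=(1+\epsilon)\nabla u-(1-\epsilon)\nabla v$. Suppose that $z\to\infty$ with
$z/|z|\to\omega$, and let $A^\omega$ and $B^\omega$ be the faces on which $\omega$
is largest. Every limit of $\Theta(z)$ lies in
$(1+\epsilon)A^\omega-(1-\epsilon)B^\omega$. There are finitely many such sets, and
each lies in an affine hyperplane. Choose $\lambda\in D$ so that $\epsilon\lambda$
is a regular value of $\Theta$ outside these hyperplanes.

Then $h+\epsilon\rho_\lambda$ has finitely many critical points, all
nondegenerate, and its gradient is bounded away from zero outside a compact set.
It satisfies the Palais--Smale condition, so Morse theory applies on $\R^n$.
Choosing $R$ so that $\epsilon R$ is a regular value, we see that the number of
critical points is at least $\dim H_*(\R^n,S')=\dim\tH_*(S')$.

To count the critical points, introduce a variable $\tau$ and consider the system
\begin{align*}
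  \sum_{i\in P}c_ie^{\alpha_i\cdot z}\ &=\ \sum_{j\in Q}c_je^{\alpha_j\cdot z+\tau}\,,\\
  \sum_{i\in P}\bigl((1+\epsilon)\alpha_i-\epsilon\lambda\bigr)c_ie^{\alpha_i\cdot z}
  \ &=\ (1-\epsilon)\sum_{j\in Q}\alpha_jc_je^{\alpha_j\cdot z+\tau}\,.
\end{align*}
The first equation says that $\tau=h(z)$, and the second then reads
$e^u(\Theta-\epsilon\lambda)=0$. So each critical point gives a nondegenerate
solution. There are $n+1$ equations in $n+1$ variables with $(n+1)+(l-1)+1$
exponents, and hence at most $\Xi(n{+}1,l{-}1)$ such solutions. The second
inequality in (2) is the bound of~\cite{WW}.
\end{proof}

Critical systems of this size also underlie the bound on $b_0$ in~\cite{BHT}.

\begin{proof}[Proof of $(3)$]
Set $d=l-1$, and use Theorem~\ref{Th:normal}(2) with~\eqref{eq:homology}.

Let $K$ be a disjoint union of tubular neighborhoods of spheres
$S^0,\dotsc,S^{d-1}$. Both $K$ and, by Alexander duality, its complement have
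nonzero reduced homology in each degree $0,\dotsc,d-1$. Taking $|a-b|\geq d$ gives
$2d$ nonzero reduced Betti numbers. If $d\geq4$, a tubular neighborhood of
$\R\mathbb{P}^2\subset\R^d$ gives torsion.

For the last statement, take
\[
  \chi(y)\ =\ \sum_{j=1}^d\prod_{k=1}^r(y_j-k)^2\ -\ \gamma
\]
with $\gamma>0$ small, so that $K$ has $r^d$ components. To approximate $\chi$
using~\eqref{eq:difference}, we need only the origin and $2r$ further points on
each coordinate axis. With the points $s^{(k)}$, this gives $|\Sigma|\leq2rd+d+2$.
By~\eqref{eq:size} we may take $b=i$ and $a=n-d-i$, and then $b_i(X)\geq r^d-1$.
\end{proof}

\section{Proof of Theorem~\ref{Th:exact}}

Suppose first that $\varphi$ is interlaced with $l=2$ and $d=1$. Then $p=a+2$,
$q=b+2$, and the points $s_k$ of Section~\ref{S:cores} are real numbers. Consider
the signed measure
\[
  \nu\ :=\ \sum_{i\in P}w_i\delta_{s_i}-\sum_{j\in Q}w_j\delta_{s_j}\,,
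\]
and let $\var(\nu)$ be the number of sign changes among its atoms, read from left
to right. We have $\var(\nu)\leq\min\{n+2,2p,2q\}$.

By Lemma~\ref{L:Legendre}, as $t\to+\infty$ the derivative $\bar u'(t)$ tends to
the right endpoint $-1/\min_Ps_i$ of $\Delta_P$, and likewise for $\bar v'$.
Therefore
\begin{equation}\label{eq:end}
  \lim_{t\to+\infty}g(t)\ =\
  \begin{cases}-\infty&\text{if }\min_Ps_i<\min_Qs_j\,,\\
               +\infty&\text{if }\min_Qs_j<\min_Ps_i\,.\end{cases}
\end{equation}

The next lemma is a rule of signs for the core. It is akin to the rule of Bihan
and Dickenstein for circuits~\cite{BD}, and to the bound on the cusps of
discriminant curves used in~\cite{RR,DRR}.

\begin{lemma}\label{L:Descartes}
If $\nu=0$, then $g$ is constant or strictly monotone. Otherwise $g$ has at most
$\var(\nu)$ zeroes, counted with multiplicity. In either case, each of
$\{g\leq0\}$ and $\{g<0\}$ has at most $\min\{p,q+1\}$ components.
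\end{lemma}

\begin{proof}
The graphs of $\bar u'$ and $\bar v'$ are the reflections of those of $U'$ and
$V'$. So the zeroes of $g'$ correspond, with multiplicity, to those of $G'=U'-V'$
on the interval $I:=\Delta_P^\circ\cap\Delta_Q^\circ$. By~\eqref{eq:U},
\[
  G''(y)\ =\ \int\frac{s^2}{1+sy}\,d\nu(s)\,.
\]
If $\nu=0$, then $G'$ is constant, so $g'$ vanishes everywhere or nowhere, and all
the claims follow.

Let $\nu\neq0$, and suppose that $G''$ vanishes to order at least $\mu_j$ at
distinct points $y_j\in I$, with $\sum\mu_j=k$. Then $\nu$ annihilates the $k+2$
functions
\[
  1\,,\qquad s\,,\qquad \frac{s^{r+1}}{(1+sy_j)^r}\quad(1\leq r\leq\mu_j)\,.
\]
Their poles, including the one at infinity, show that they are linearly
independent. Each has the form $R(s)/\prod_j(1+sy_j)^{\mu_j}$ with
$\deg R\leq k+1$, so they span all functions of this form. The denominator is
positive on the support of $\nu$, and some polynomial $R$ of degree $\var(\nu)$ has
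the sign of $\nu$ at every atom. It follows that $\var(\nu)\geq k+2$. Thus $G''$ has
at most $\var(\nu)-2$ zeroes, and Rolle's theorem, applied to $G'$ and then to $g$,
gives the bound on the zeroes of $g$.

Let $\{g\leq0\}$ or $\{g<0\}$ have $m$ components, and count two endpoints for
each. The finite endpoints are zeroes of $g$, and a point counted twice is a
multiple zero. So $2m-2\leq\var(\nu)\leq2\min\{p,q\}$, and it remains to exclude
$m=p+1$.

In that case $\var(\nu)=2p$, and the set is unbounded in both directions. But
$\var(\nu)=2p$ forces every $s_i$ with $i\in P$ to be a positive atom with negative
atoms on both sides. Then $g(t)\to+\infty$ as $t\to+\infty$ by~\eqref{eq:end},
which is a contradiction.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~$\ref{Th:exact}$]
We may assume that Proposition~\ref{P:homology} applies. If $d=0$, if $\nu=0$, or
if one of the sets appearing there is empty, then $b_*(X)\leq2$ and the bounds
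hold. So assume otherwise.

Suppose that $\varphi$ is interlaced, and let $m_-$ and $m_+$ be the numbers of
components of $\{g\leq0\}$ and $\{g\geq0\}$. By~\eqref{eq:homology},
$b_*(X)=m_-+m_+-1$, which is the number of distinct zeroes of $g$. Hence
\[
  b_*(X)\ \leq\ \var(\nu)\ \leq\ \min\{n+2,\,2p,\,2q\}\,.
\]
Since $a+b=n-1$, the first summand of~\eqref{eq:homology} contributes
\[
  m_--1\ \leq\ \min\{p-1,\,q\}\ =\ \min\{n-b,\ b+2\}
\]
in degree $b$. Applying this to $-\varphi$, the second contributes at most
$\min\{n-a,\,a+2\}$ in degree $a$. The two degrees coincide only when
$a=b=(n-1)/2$, and then the sum is at most $n+1$.

If $\varphi\sim F\pm e^s$, there is only one summand. Lemma~\ref{L:Descartes},
applied to the subsum, bounds it in the same way with parameters that are no
larger. It gives $b_*(X)\leq\min\{p,q\}+1$, which implies the first bound.
\end{proof}

\begin{proof}[Proof that the bounds are attained]
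Let $p,q\geq2$. Choose $p+q$ distinct rational numbers $s_j$, and give them $p$
plus signs and $q$ minus signs, beginning on the left with a plus. Do this with
$k$ sign changes, where $k=2q$ if $p>q$ and $k=2p-1$ if $p\leq q$. Note that
$k\geq3$.

For each choice of one point from each of the $k+1$ blocks of constant sign, the
divided difference on those points is a measure with alternating signs. It
annihilates polynomials of degree less than $k$ and has $k$th moment $1$. The sum
of these measures, or its negative, is a measure $\nu_0$ with the prescribed sign
at every $s_j$. Its moments $M_j:=\int s^j\,d\nu_0$ vanish for $j<k$, and
$M_k\neq0$. Scale $\nu_0$ and translate the points so that its positive part, and
hence also its negative part, satisfies~\eqref{eq:balanced}.

By~\eqref{eq:U}, a measure with moments $M_j$ gives, near $y=0$,
\[
  G(y)\ =\ (\text{an affine function})+\sum_{j\geq2}\frac{(-1)^jM_j}{j(j-1)}\,y^j\,.
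\]
Fix a rational polynomial $R=\sum R_jy^j$ of degree $k$ with $k$ distinct real
roots and with $R_k=(-1)^kM_k/(k(k-1))$. For small rational $\epsilon>0$, change
the weights by $O(\epsilon)$ so that $M_0$, $M_1$, and $M_k$ are unchanged and
$M_j=(-1)^jj(j-1)R_j\epsilon^{k-j}$ for $2\leq j<k$. This is possible as there are
at least $k+1$ points.

Restore~\eqref{eq:balanced} by scaling by $1+O(\epsilon)$ and translating by
$O(\epsilon)$. For $j\leq k$, this changes $M_j$ by $O(\epsilon^{k-j+1})$. Choose the
coefficients so that the affine part of $G$ is
$R_0\epsilon^k+R_1\epsilon^{k-1}y$. Then $\epsilon^{-k}G(\epsilon y)\to R(y)$ in
$C^1$ on compact sets.

Pick $y_0<\dotsb<y_k$ at which $R$ alternates in sign. Set
$t_j:=V'(\epsilon y_j)$ if $R(y_j)<0$, and $t_j:=U'(\epsilon y_j)$ if $R(y_j)>0$. In
the first case, Lemma~\ref{L:Legendre} gives, for small $\epsilon$,
\[
  \bar u(t_j)\ \geq\ t_j\epsilon y_j-U(\epsilon y_j)\ >\ t_j\epsilon y_j-V(\epsilon y_j)
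  \ =\ \bar v(t_j)\,,
\]
so $g(t_j)>0$. Symmetrically, $g(t_j)<0$ in the second case.

The numbers $V'(\epsilon y_j)$ increase in steps of order $\epsilon$, while
$G'(\epsilon y_j)=O(\epsilon^{k-1})=o(\epsilon)$. So $t_0<\dotsb<t_k$, and $g$ changes
sign at least $k$ times. By Lemma~\ref{L:Descartes}, $g$ has exactly $k$ zeroes,
all simple. Hence $X$ is smooth and $b_*(X)=k$. The lists are rational, so the
exponents may be taken to be integers.

If $p\geq q$, then $k=\min\{n+2,2p,2q\}$. Exchanging $\varphi$ and $-\varphi$ shows
that the first bound is also attained when $p<q$.

For the second bound, take $q=i+2$ and $p=n+1-i$, so that $b=i$.
By~\eqref{eq:end}, $g$ is negative near $+\infty$, and so
$m_-=\lfloor k/2\rfloor+1=\min\{p,q+1\}$. Thus $\tb_i(X)\geq\min\{n-i,\,i+2\}$. If
$2i=n-1$, all the reduced homology lies in degree $i$, and $\tb_i(X)=k-1=n+1$.
\end{proof}

\begin{example}
The curve $1-x_1-x_2+\frac65x_1x_2^4+\frac65x_1^4x_2=0$ in $\R^2_>$ consists of an
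oval and two arcs (see~\cite{DRR}), so $b_*=4$. Parametrize the line through the
exponents of the negative terms by $(\frac12+y,\frac12-y)$. The points $s_k$ are
then $-\frac{10}3,-2,0,2,\frac{10}3$, with signs $+,-,+,-,+$, so $\var(\nu)=4$.
This curve attains every bound of Theorem~\ref{Th:exact} for $n=2$.
\end{example}

\end{document}
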